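\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{corollaryd}{Corollary D}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\sN}{\mathsf N}
\newcommand{\et}{\mathrm{et}}
\newcommand{\So}{\operatorname{Sel}^{\mathrm{ord}}}
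\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\TSel}{TSel}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Iwasawa's formula at supersingular places]{Iwasawa's formula for Tate--Shafarevich groups at supersingular places in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the growth of the $p$-primary Tate--Shafarevich group of an abelian variety $A$ along a ramified $\Z_p$-extension of a global function field of characteristic $p$. At the finitely many ramified places we allow any semistable reduction, including supersingular reduction, for which the dual Selmer group is not finitely generated. We prove that Iwasawa's formula holds if and only if $A$ is generically ordinary and a certain finitely generated Iwasawa module is torsion. The leading coefficient is then the $\mu$-invariant of this module plus a fractional term given by the Hasse invariant. For a general tower ramified at all non-ordinary places, we prove the formula unconditionally, with leading coefficient the stable height of $A$, and we show that the Mordell--Weil group over the tower is finitely generated. The formula fails along the Igusa tower.
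\end{abstract}
\maketitle

\section{Introduction}\label{s:int}
Fix a global function field $K$ of characteristic $p$, a non-zero abelian variety $A/K$, and a $\Z_p$-extension $L/K$ whose set $S$ of ramified places is finite and non-empty. Put $\Gamma=\Gal(L/K)$ and $\Lambda=\Z_p[[\Gamma]]$, and let $K_n$ be the layer of degree $p^n$. Write $\Sel$ and $\Sha$ for the $p^\infty$-Selmer group and the $p$-primary Tate--Shafarevich group, and set
$$s_n=\operatorname{corank}_{\Z_p}\Sel(A/K_n),\qquad e_n=\log_p|\Sha(A/K_n)/\Sha(A/K_n)_{\rm div}|.$$
We say that \emph{Iwasawa's formula holds} along $L$ if the $s_n$ are bounded and there are $\mu,\lambda,\nu\in\Q$ such that
\begin{equation}\label{e:iw}
e_n=\mu p^n+\lambda n+\nu\qquad (n\gg0).
\end{equation}
Our aim is to decide when this happens, and to find $\mu$, without assuming that $A$ has ordinary reduction at the places of $S$.

We call $A$ \emph{ordinary} if it is ordinary over the field $K$, that is, if the Verschiebung $\sV:A^{(p)}\to A$ is \'etale. This leaves room for supersingular reduction. For instance, every non-isotrivial elliptic curve is ordinary, and it always has places of potentially supersingular reduction.

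\subsection{The supersingular places}\label{su:ss}
Over number fields, with good ordinary reduction above $p$, formula \eqref{e:iw} comes from Mazur's control theorem once the Selmer group over $L$ is cotorsion \cite{maz,gr99}. Control fails at supersingular primes. For elliptic curves in the cyclotomic tower of $\Q$, the growth in that case was found by Kurihara \cite{kur}, Perrin-Riou \cite{pr}, Kobayashi \cite{kob} and Sprung \cite{spr}. Their formulas have a fractional leading coefficient and depend on the parity of $n$.

In characteristic $p$, the constant $\Z_p$-extension is treated in \cite{ot,llstt}. For ramified towers there are control theorems \cite{bl,tan10}, estimates for $\mu$-invariants \cite{ttt23}, and results on the main conjecture \cite{ttt26}. They concern the case of good ordinary or multiplicative reduction at $S$. Tan showed that the restriction is a serious one: if the reduction at one place of $S$ is an abelian variety of $p$-rank zero, then the dual of $\Sel(A/L)$ is not finitely generated over $\Lambda$ \cite[\S1.2]{tan14}. To our knowledge, the literature contains no growth formula in this case.

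\subsection{A special case}\label{su:special}
Suppose $A$ is ordinary. If $A$ is semistable at $v$, with N\'eron model $\cA$, let $h_v$ be the valuation at $v$ of the Hasse invariant, the determinant of $\sV:\Lie(\cA)^{(p)}\to\Lie(\cA)$. We say that $A$ has \emph{ordinary reduction} at $v$ if it is semistable and $h_v=0$. This includes multiplicative reduction.

Choose a finite separable extension $K'/K$ over which $A$ is semistable, and let $\omega$ be the Hodge line bundle of $A/K'$. The stable height of $A$ is $\hgt(A)=\deg(\omega)/[K':K]$, where degrees are counted over $\F_p$. Let $K^c$ be the constant $\Z_p$-extension of $K$. The field $LK^c$ contains uncountably many $\Z_p$-extensions of $K$, and all of them except $K^c$ ramify exactly at $S$.

\begin{theorema}
Suppose $A$ is ordinary, is semistable at $S$, and has potentially ordinary reduction outside $S$. Then, for all but finitely many $\Z_p$-extensions $L'/K$ contained in $LK^c$, the group $A(L')$ is finitely generated and Iwasawa's formula holds along $L'$ with
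$$\mu=\hgt(A).$$
\end{theorema}

Theorem A is proved in \S\ref{s:a}. The conductors in such a tower can grow arbitrarily fast, but they have no effect on $\mu$.

\subsection{The ordinary Selmer group}\label{su:ord}
Now let $S$ be arbitrary, and let $A$ be ordinary. The $p$-divisible group $W=A[p^\infty]$ has a connected--\'etale sequence $0\to W^0\to W\to W^\et\to0$ over the field $K$. It does not extend to the ring of integers at a supersingular place. Nevertheless we use it to impose a local condition at $S$, in the manner of Greenberg \cite{gr89}. With flat cohomology, define
$$\So(A/L)=\ker\Big(\coh^1(L,W)\to\prod_{w\nmid S}\coh^1(L_w,A)\times\prod_{w\mid S}\coh^1(L_w,W^\et)\Big),$$
and let $X$ be its Pontryagin dual.

\begin{theoremb}
Suppose $A$ is ordinary. Then $X$ is finitely generated over $\Lambda$. If $X$ is torsion, then $A(L)$ is finitely generated and the $s_n$ are bounded. If moreover $A$ is semistable at $S$, then Iwasawa's formula holds with $\lambda\in\Z$ and
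$$\mu=\mu(X)+\frac1{p-1}\sum_{v\in S}h_v\cdot[\F_v:\F_p].$$
\end{theoremb}

Theorem B is proved in \S\ref{su:pfb}. As over $\Q$, a supersingular ramified place forces $\mu>0$. In contrast with $\Q$, the parity of $n$ plays no role.

\subsection{The converse}\label{su:conv}
Both hypotheses of Theorem B, that $A$ is ordinary and that $X$ is torsion, are necessary.

\begin{theoremc}
Let $A$ be arbitrary, and suppose the $s_n$ are bounded.
\begin{enumerate}
\item[(i)] If $A$ is not ordinary, then $\liminf e_n/p^{2n}>0$.
\item[(ii)] If $A$ is ordinary and $X$ is not torsion, then $e_n/p^n\to\infty$.
\end{enumerate}
\end{theoremc}

Theorem C is proved in \S\ref{su:pfc}. Together with Theorem B, it gives the following criterion.

\begin{corollaryd}
Suppose $A$ is semistable at $S$. Iwasawa's formula holds along $L$ if and only if $A$ is ordinary and $X$ is torsion over $\Lambda$.
\end{corollaryd}

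\begin{remark}
No finiteness of Tate--Shafarevich groups is assumed. In the situations of Theorems A and B, the abelian varieties $B_n$ of \S\ref{su:not} have finite Selmer group for $n\gg0$. By the theorem of Kato and Trihan \cite{kt}, it follows that $L(A,\chi,1)\neq0$ for all but finitely many finite-order characters $\chi$ of the tower. When $S$ omits a place that is not potentially ordinary, we do not prove that $X$ is torsion for a general tower.
\end{remark}

As in \cite{pr,kob}, we compare successive layers. The difference $e_n-e_{n-1}$ is governed by the Selmer group of a twist $B_n$ of $A$ and by local norm indices. The key observation is that $K_n/K_{n-1}$ is so wildly ramified at $v\in S$ that the norm on $A$ is very close to multiplication by $p$. Points of norm zero therefore lie very close to $p$-torsion points, and near the origin every fixed power of $\sV$ can be inverted. As a result, modulo a fixed power of $p$, the twist $B_n$ behaves as if $A$ had ordinary reduction at $v$.

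Deep ramification was used to describe Kummer images by Coates and Greenberg \cite{cg}, and descent by Frobenius and Verschiebung was developed by Voloch \cite{vol} and Ulmer \cite{ulm}. Norm indices were used to study Selmer groups in extensions of degree $p$ by \v Cesnavi\v cius \cite{ces} and by Tan, Trihan and Tsoi \cite{ttt23}. The latter paper gives upper and lower bounds for the index at a supersingular place of an elliptic curve. We use two of its techniques: approximation by $p$-th powers in a wild extension (\S\ref{su:nonord}), and the passage from local indices to $\Sha$ through the Cassels--Tate sequence (\S\ref{su:layers}). Examples are given in \S\ref{s:ex}.

\subsection{Notations}\label{su:not}
For an abelian group $M$, we write $M[m]$ for its $m$-torsion, $M(p)$ for its $p$-primary torsion, and $M^\vee$ for its Pontryagin dual. Logarithms are to the base $p$. Cohomology of fields and rings is flat cohomology. For a place $w$ of $L$, the field $L_w$ is the union of the completions of the $K_n$. We write $A^t$ for the dual of $A$, and $\sF:A\to A^{(p)}$ for the Frobenius. Thus $\sV\sF=p$ and $\sF\sV=p$, the dual of $\sV$ is $\sF$, and $\sF^m$ identifies $A[p^m]^\et$ with $\ker\sV^m$. Let $\TSel(A/K)$ be the inverse limit of the $p^m$-Selmer groups. It is an extension of the Tate module of $\Sha(A/K)$ by $A(K)\otimes\Z_p$.

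We use the following known results. In the first two, $k$ is a local field of characteristic $p$.
\begin{enumerate}
\item[(D1)] For a finite commutative $k$-group scheme $N$ with Cartier dual $N^D$, the cup product makes $\coh^i(k,N)$ and $\coh^{2-i}(k,N^D)$ Pontryagin dual \cite[III.6.10]{adt}.
\item[(D2)] For an abelian variety $B/k$, the groups $B^t(k)$ and $\coh^1(k,B)$ are Pontryagin dual, and $\coh^2(k,B)=0$ \cite[III.7.8]{adt}. The pairing is functorial, and is compatible with (D1) through the Kummer maps. If $k'/k$ is finite Galois, the annihilator of $\coh^1(\Gal(k'/k),B(k'))$ is the group of norms from $B^t(k')$ \cite[Corollary 2.3.3]{tan10}.
\item[(D3)] For an abelian variety $B/K$, the groups $\Sel(B/K)[p^m]$ are finite \cite{mil70}, and there is a functorial exact sequence \cite[Main Theorem]{gt07}
$$0\to\Sha(B/K)\to\coh^1(K,B)(p)\to\bigoplus_v\coh^1(K_v,B)(p)\to\TSel(B^t/K)^\vee\to0.$$
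\item[(D4)] For an abelian variety $B/K$, we have $\coh^2(K,B)(p)=0$. Indeed, by (D2) any class comes from the compactly supported $\coh^2$ of an open curve. It dies when the curve is shrunk, by Proposition 3.3 of \cite{gt07} and the argument following it.
\end{enumerate}

Let $\sigma$ generate $\Gal(K_n/K_{n-1})$ and put $\sN=1+\sigma+\dots+\sigma^{p-1}$. Let $R_n$ be the Weil restriction of $A$ from $K_n$ to $K$. Define $B_n=B_n(A)$ by the exact sequence
\begin{equation}\label{e:B}
0\to B_n\to R_n\xrightarrow{\ \sN\ }R_{n-1}\to0 .
\end{equation}
The sequence splits over $K_n$, so $B_n$ is an abelian variety; it is one of the twists studied in \cite{mrs}. Dualizing \eqref{e:B} and applying $\sigma-1$ gives $B_n^t\simeq B_n(A^t)$.

Let $\gamma$ generate $\Gamma$ and put $\Phi_n=(\gamma^{p^n}-1)/(\gamma^{p^{n-1}}-1)$. The sheaf $\mathbf W=\varinjlim R_n[p^\infty]$ satisfies $\mathbf W[p^m]=A[p^m]\otimes(\Lambda/p^m)^\vee$, and $\coh^i(K,\mathbf W)=\coh^i(L,W)$ by Shapiro's lemma. Put $W_n=B_n[p^\infty]$. Since $\Phi_n$ is not a zero divisor modulo $p^m$, we have exact sequences
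\begin{equation}\label{e:W}
0\to W_n\to\mathbf W\xrightarrow{\Phi_n}\mathbf W\to0,\qquad
0\to W_n^\et\to\mathbf W^\et\xrightarrow{\Phi_n}\mathbf W^\et\to0 .
\end{equation}
We use the same notation for a $\Z_p$-extension of a local field.

\section{Local cohomology}\label{s:loc}
In this section $k$ is a local field of characteristic $p$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F_q$. The valuation $v$ on $\bar k$ is normalized by $v(\varpi)=1$, and $A/k$ is an abelian variety of dimension $g$.

\subsection{Deep steps}\label{su:deep}
By a \emph{step} we mean a cyclic extension $E'/E$ of degree $p$ between finite separable extensions of $k$. We write $\sigma$ for a generator of its Galois group and $\sN$ for the norm. The \emph{depth} of the step is
$$b=\min\{v(\sigma x-x): x\in\cO_{E'}\}.$$

Choose coordinates on the formal group of the N\'eron model $\cA$. For $r>0$, let $A_r\subset A(\bar k)$ be the group of points of the formal group whose coordinates have valuation at least $r$, and put $A_r(E)=A_r\cap A(E)$. The group $A_r$ is Galois stable and has no torsion prime to $p$. As $A[p](\bar k)$ is finite, $A_r$ is torsion-free for large $r$. Define $A^{(p^m)}_r$ in the same way, using the model $\cA^{(p^m)}$. Since $\sF$ is bijective on $\bar k$-points and raises the coordinates to the $p$-th power,
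\begin{equation}\label{e:F}
\sF^{-1}(A^{(p)}_{r})=A_{r/p}.
\end{equation}

The scheme $\cA$ is quasi-projective \cite[6.4/1]{blr}, so it is open in a projective model $\mathcal P$ of $A$.

\begin{lemma}\label{l:close}
There is an integer $c$ with the following property. If $b>c$ and two points of $A(\bar k)$ are congruent in $\mathcal P$ modulo elements of valuation at least $b$, then their difference lies in $A_{b-c}$. In particular, for a step of depth $b>c$ and $P\in A(E')$,
$$\sigma P-P\in A_{b-c},\qquad \sN P-pP\in A_{b-c}.$$
The same holds for each $A^{(p^m)}$, with $c$ depending on $m$.
\end{lemma}
\begin{proof}
Let $\mathcal Y\subset\mathcal P^3$ be the closure of the graph of $(P,P')\mapsto P-P'$. On $\mathcal Y$, let $\mathcal I$ be the inverse image of the ideal of the diagonal under the first two projections, and let $\mathcal J$ be the inverse image of the ideal of the zero section under the third. These coherent ideals agree on the generic fibre, so $\varpi^c\mathcal J\subset\mathcal I$ for some $c$. Evaluating this inclusion at the integral point of $\mathcal Y$ defined by $(P,P')$ gives the first claim. The second follows, since $\sN P-pP=\sum_i(\sigma^iP-P)$.
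\end{proof}

\begin{lemma}\label{l:depth}
Let $k_\infty/k$ be a totally ramified $\Z_p$-extension with layers $k_n$. For $n\geq2$, the step $k_n/k_{n-1}$ has depth at least $p^{n-3}$.
\end{lemma}
\begin{proof}
Let $u_n\geq1$ be the largest upper ramification break of $k_n/k$. Since $(1+\varpi^u\cO)^p\subset1+\varpi^{pu}\cO$, local class field theory gives $u_n\geq pu_{n-1}$. The largest lower break is at least $p^{n-1}(u_n-u_{n-1})\geq p^{2n-3}$. Divide by the ramification index $p^n$.
\end{proof}

\subsection{The norm index in the ordinary case}\label{su:ordloc}
Assume that $A$ is ordinary. For a step $E'/E$, put
$$J(A)=\ker(\sN:A(E')\to A(E)),\qquad J^0(A)=\sV J(A^{(p)}).$$

\begin{lemma}\label{l:key}
Fix $m\geq1$. The following hold for all steps of sufficiently large depth.
\begin{enumerate}
\item[(a)] We have $J^0(A)=\sV^jJ(A^{(p^j)})$ for $1\leq j\leq m$. This group is torsion-free, has finite index in $J(A)$, and contains $pJ(A)$ and $(\sigma-1)A(E')$.
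\item[(b)] A point $x\in A(E)$ satisfies $\sF x\in\sN A^{(p)}(E')$ if and only if $x\in\sV A^{(p)}(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $\sV^j$ is \'etale. By Hensel's lemma, there are $\rho,\rho'>0$, independent of the step, such that for $1\leq j\leq m$
\begin{equation}\label{e:hensel}
\sV^j\text{ is injective on }A^{(p^j)}_\rho,\qquad A_{\rho'}(E')\subset\sV^jA^{(p^j)}_\rho(E').
\end{equation}
Enlarge $\rho'$ so that $A_{\rho'}$ is torsion-free. Choose $c$ in Lemma \ref{l:close} for both $A$ and $A^{(p)}$, and suppose the depth $b$ satisfies $b-c\geq\max(\rho,p\rho')$.

(a) Let $x\in J(A)\cap A_{\rho'}$, and write $x=\sV^jz$ with $z\in A^{(p^j)}_\rho(E')$. Then $\sN z$ lies in $A^{(p^j)}_\rho$ and is killed by $\sV^j$, so $\sN z=0$. Hence
$$J(A)\cap A_{\rho'}\subset\sV^jJ(A^{(p^j)})\subset J^0(A).$$
Conversely, if $y\in J(A^{(p)})$, then $\sF\sV y=py-\sN y\in A^{(p)}_{b-c}$, so $\sV y\in A_{\rho'}$ by \eqref{e:F}. The three groups are therefore equal. In particular $J^0(A)$ is torsion-free and is open in the compact group $J(A)$. It contains $pJ(A)=\sV\sF J(A)$, and it contains $(\sigma-1)A(E')$ by Lemma \ref{l:close}.

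(b) If $x=\sV y$ with $y\in A^{(p)}(E)$, then $\sF x=py=\sN y$. Conversely, let $\sF x=\sN y$ with $y\in A^{(p)}(E')$. Then $\sF(x-\sV y)=\sN y-py$, so $x-\sV y\in A_{\rho'}(E')$. By \eqref{e:hensel}, $x=\sV y'$ for some $y'\in A^{(p)}(E')$. The point $\sigma y'-y'$ lies in $A^{(p)}_\rho$ and is killed by $\sV$. It is therefore zero, and $y'\in A^{(p)}(E)$.
\end{proof}

\begin{proposition}\label{p:norm}
For all steps of sufficiently large depth,
$$|A(E)/\sN A(E')|=|J(A^t)/J^0(A^t)|\cdot|A(E)/\sV A^{(p)}(E)|.$$
\end{proposition}
\begin{proof}
Let $H=\Gal(E'/E)$. By (D2), the left side is the order of
$$\coh^1(H,A^t(E'))=J(A^t)/(\sigma-1)A^t(E').$$
The subgroup $J^0(A^t)/(\sigma-1)A^t(E')$ is the image under $\sV$ of $\coh^1(H,(A^t)^{(p)}(E'))$. By (D2), its annihilator in $A(E)$ consists of the $x$ with $\sF x\in\sN A^{(p)}(E')$. By Lemma \ref{l:key}(b), this subgroup has order $|A(E)/\sV A^{(p)}(E)|$.
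\end{proof}

Write $\tau(E)$ for the Tamagawa number of $A$ over a finite extension $E$ of $k$.

\begin{lemma}\label{l:V}
Suppose $A$ is semistable, with Hasse invariant of valuation $h$. For every finite extension $E/k$,
$$|A(E)/\sV A^{(p)}(E)|=|A[p]^\et(E)|\cdot\frac{\tau(E)}{\tau(E^{1/p})}\cdot q^{[E:k]h}.$$
For the layers $k_n$ of a totally ramified $\Z_p$-extension, the first two factors are independent of $n\gg0$.
\end{lemma}
\begin{proof}
By semistability, $\cA^0$ and $(\cA^0)^{(p)}$ give the identity components of the N\'eron models of $A$ and $A^{(p)}$ over $E$. Their special fibres have the same number of rational points. The Tamagawa number of $A^{(p)}/E$ is $\tau(E^{1/p})$. Hence, for the Haar measures defined by N\'eron differentials, the ratio of the volumes of $A(E)$ and $A^{(p)}(E)$ is $\tau(E)/\tau(E^{1/p})$. The \'etale map $\sV$ locally multiplies volumes by $q^{-[E:k]h}$. This gives the formula.

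By \cite[IX, 11.5]{sga7}, the component group over a totally ramified extension of degree $e$ is $Y'/eY$. Here $Y\subset Y'$ are lattices of equal rank, independent of the extension, with an action of the residual Frobenius $\phi$. The Tamagawa number is therefore $|U'/eU|$, where $U'=Y'/(\phi-1)Y'$ and $U$ is the image of $Y$. For $n\gg0$ we get $\tau(k_n^{1/p})/\tau(k_n)=p^{\operatorname{rank}U}$. The finite groups $A[p]^\et(k_n)$ also stabilize.
\end{proof}

\subsection{The norm index in the non-ordinary case}\label{su:nonord}
If $A$ is not ordinary, the norm index grows with the depth.

\begin{proposition}\label{p:nonord}
Suppose $A$ is not ordinary. There is a constant $C$ such that, for every step of depth $b$ with $E'/k$ totally ramified,
$$|A(E)/\sN A(E')|\geq q^{[E:k](b/2-C)}.$$
\end{proposition}
\begin{proof}
Put $e=[E:k]$. Let $r$ be the largest multiple of $2p$ not exceeding $b-c$; we may assume $r>0$. It suffices to bound from below the cokernel of
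$$\overline{\sN}:A(E')/A_r(E')\to A(E)/A_r(E).$$
The target has order at least $q^{ge(r-1)}$. By Lemma \ref{l:close}, the index of $A_1(E')$ in $A(E')$ is at most $|\mathcal P(\cO_{E'}/\varpi^{c+1})|\leq q^{C_1e}$, for a constant $C_1$. So the source has order at most $q^{gpe(r-1)+C_1e}$. By the same lemma, $\ker\overline{\sN}$ consists of the classes of the points $P$ with $pP\in A_r$.

In formal coordinates, multiplication by $p$ has the form $x\mapsto f(x_1^p,\dots,x_g^p)$, where $f$ is a $g$-tuple of power series over $\cO$ describing $\sV$. Since $\sV$ is not \'etale, the linear part of $f$ kills a primitive vector $\xi\in\cO^g$.

Let $\pi$ be a uniformizer of $E'$. Its norm is a uniformizer of $E$, and is congruent to $\pi^p$ modulo elements of valuation at least $b$. Every element of $\cO_E$ is a power series over $\F_q$ in this norm, so it is congruent modulo $\varpi^r$ to a $p$-th power in $\cO_{E'}$. Choose $\eta\in\cO_{E'}^g$ with $\eta_i^p\equiv\xi_i\pmod{\varpi^r}$.

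Consider the points with coordinates $x=a\eta+z$, where $a\in\varpi^{r/2p}\cO_{E'}$ and $z\in\varpi^{r/p}\cO_{E'}^g$. The vector $(x_i^p)$ is divisible by $\varpi^{r/2}$ and is congruent to $a^p\xi$ modulo $\varpi^r$. Hence $f(x_1^p,\dots,x_g^p)\equiv0\pmod{\varpi^r}$, and these points lie in $\ker\overline{\sN}$. As $\eta$ is primitive, they give $q^{g(p-1)er+er/2}$ classes. Combining the three estimates, we get $|\coker\overline{\sN}|\geq q^{e(r/2-C_1)}$.
\end{proof}

\subsection{The local condition for the twists}\label{su:twist}
Let $A$ be ordinary, and let $k_\infty/k$ be a totally ramified $\Z_p$-extension. Here $J$ and $J^0$ refer to the step $k_n/k_{n-1}$, so that $B_n(k)=J(A)$ and $B_n^t(k)=J(A^t)$.

Put $D=W^\et(k_\infty)$. This group is cofinitely generated over $\Z_p$, so $\gamma^{p^n}\to1$ in $\operatorname{End}(D)$. For $n\gg0$, the element $\Phi_n$ therefore acts on $D$ as $p$ times an automorphism. Then \eqref{e:W} gives
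\begin{equation}\label{e:D}
W_n^\et(k)=D[p],\qquad \ker\big(\coh^1(k,W_n^\et)\to\coh^1(k_\infty,W^\et)\big)=D/pD .
\end{equation}
Define
$$\cL_n=\ker\big(\coh^1(k,W_n)\to\coh^1(k_\infty,W^\et)\big),$$
and let $\Delta_n$ be the image of $\cL_n[p^2]$ in $\coh^1(k,B_n)$.

\begin{proposition}\label{p:twist}
Fix $m\geq2$. The following hold for $n\gg0$.
\begin{enumerate}
\item[(a)] $\cL_n[p^m]$ is the inverse image of $\Delta_n$ in $\coh^1(k,W_n)[p^m]$.
\item[(b)] $|\Delta_n|=|J(A^t)/J^0(A^t)|\cdot|D/pD|$.
\item[(c)] No non-zero torsion point of $B_n^t(k)$ is orthogonal to $\Delta_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{l:depth}, we may assume that Lemma \ref{l:key}, with $m+1$ in place of $m$, and \eqref{e:D} hold for both $A$ and $A^t$. Write $B=B_n$. For $1\leq j\leq m+1$, let $\cK_j\subset\coh^1(k,B[p^j])$ be the Kummer image, and put
$$\cG_j=\ker\big(\coh^1(k,B[p^j])\to\coh^1(k,B[p^j]^\et)\big).$$
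The Kummer class of $P\in B(k)$ maps to the Kummer class of $P$ for the isogeny $\sV^j:B_n(A^{(p^j)})\to B$. So it lies in $\cG_j$ exactly when $P\in J^0(A)$. In particular $p\cK_j\subset\cG_j$.

The group $\cG_j$ is the image of $\coh^1(k,B[p^j]^0)$. As $B$ is ordinary, the Cartier dual of $B[p^j]^0$ is $B^t[p^j]^\et$. By (D1), the annihilator of $\cG_j$ is therefore the analogous group for $B^t$. It follows that a point of $B^t(k)$ is orthogonal to the image of $\cG_j$ in $\coh^1(k,B)$ exactly when it lies in $J^0(A^t)$. By (D2), this image is the annihilator $G$ of $J^0(A^t)$. It is independent of $j$ and has order $|J(A^t)/J^0(A^t)|$.

Let $\iota_j:\coh^1(k,B[p^j])\to\coh^1(k,W_n)[p^j]$ be the natural surjection, and let $\cG$ be the kernel of $\coh^1(k,W_n)\to\coh^1(k,W_n^\et)$. We claim that
\begin{equation}\label{e:sandwich}
\iota_m(\cG_m)\subset\cG[p^m]\subset\iota_{m+1}(\cG_{m+1}).
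\end{equation}
The first inclusion is clear. If $\iota_m(x)\in\cG$, then the image of $x$ in $\coh^1(k,B[p^m]^\et)$ is the coboundary of some $t\in W_n^\et(k)$. Its image in $\coh^1(k,B[p^{m+1}]^\et)$ is the coboundary of $pt$, which is zero by \eqref{e:D}. This proves \eqref{e:sandwich}, so $\cG[p^m]$ maps onto $G$. The kernel of $\coh^1(k,W_n)[p^m]\to\coh^1(k,B)$ is $\iota_m(\cK_m)=\iota_{m+1}(p\cK_{m+1})$, which lies in $\cG$. Thus $\cG[p^m]$ is the full inverse image of $G$ in $\coh^1(k,W_n)[p^m]$.

By \eqref{e:D}, the quotient $\cL_n/\cG$ embeds in $D/pD$. We show that $\cL_n[p^2]$ maps onto $D/pD$. An element of $D/pD$ comes from a class in $\coh^1(k,B[p]^\et)$. Push this class into $\coh^1(k,B[p^2]^\et)$. The obstruction to lifting it to $\coh^1(k,B[p^2])$ lies in the image of
$$\coh^2(k,B[p]^0)\to\coh^2(k,B[p^2]^0).$$
By (D1), this map is dual to $p:B^t[p^2]^\et(k)\to B^t[p]^\et(k)$, which is zero by \eqref{e:D} for $A^t$. So the obstruction vanishes.

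Hence $\cL_n[p^m]=\cL_n[p^2]+\cG[p^m]$ and $\cL_n[p^m]/\cG[p^m]\simeq D/pD$. Also $G\subset\Delta_n$, because $\iota_1(\cG_1)\subset\cL_n[p^2]$. This proves (a) and (b). Finally, a point orthogonal to $\Delta_n$ lies in $J^0(A^t)$, which is torsion-free.
\end{proof}

\section{Theorems B and C}\label{s:bc}
We return to the global situation. Replacing $K$ by a layer $K_{n_0}$ does not change the group $X$, nor whether it is finitely generated or torsion. It multiplies both $\mu(X)$ and $\sum_{v\in S}h_v[\F_v:\F_p]$ by $p^{n_0}$. We may therefore assume in this section that every place of $S$ is totally ramified in $L$.

\subsection{Two successive layers}\label{su:layers}
In this subsection $A$ need not be ordinary. Since $R_n$ is isogenous to $R_{n-1}\times B_n$, the $s_n$ are bounded if and only if $\Sel(B_n/K)$ is finite for $n\gg0$. This condition is the same for $A$ and $A^t$.

\begin{lemma}\label{l:stable}
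The torsion subgroup of $A(L)$ is finite. If the $s_n$ are bounded, then for $n\gg0$ we have $A(K_n)=A(K_{n-1})$, and restriction gives isomorphisms
$$\TSel(A/K_{n-1})\simeq\TSel(A/K_n),\qquad\Sha(A/K_{n-1})_{\rm div}\simeq\Sha(A/K_n)_{\rm div}.$$
\end{lemma}
\begin{proof}
Fix $v\in S$. By Lemmas \ref{l:close} and \ref{l:depth}, the group $(\sigma-1)A(K_{n,v})$ is torsion-free for $n\gg0$. So every torsion point of $A(K_n)$ lies in $A(K_{n-1})$, which proves the first claim. If $\Sel(B_n/K)$ is finite, then $\sigma P-P\in B_n(K)$ is torsion for every $P\in A(K_n)$, and hence is zero.

Likewise, for $x\in\TSel(A/K_n)$, the element $\sigma x-x$ comes from the finite group $\TSel(B_n/K)$. It is therefore a point of $A(K_n)(p)$. The localization of $x$ lies in the $p$-adic completion of $A(K_{n,v})$, which is the pro-$p$ factor of that profinite group. Thus $\sigma x-x\in(\sigma-1)A(K_{n,v})$, and $\sigma x=x$.

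Since $A(K_n)(p)$ is finite, the inverse system $(A(K_n)[p^m])_m$ is pro-zero. The Hochschild--Serre spectral sequence then shows that $x$ is the restriction of a unique $y\in\varprojlim\coh^1(K_{n-1},A[p^m])$. The corestriction $py$ of $x$ lies in $\TSel(A/K_{n-1})$. So does $y$, because the Tate modules of the local groups $\coh^1(K_{n-1,w},A)$ are torsion-free. This proves the first isomorphism. Taking the quotient by $A(K_n)\otimes\Z_p$ and tensoring with $\Q_p/\Z_p$ gives the second.
\end{proof}

Put $Z_{v,n}=R_{n-1}(K_v)/\sN R_n(K_v)$ and $Z_n=\bigoplus_vZ_{v,n}$. Each $Z_{v,n}$ is killed by $p$, and is finite because $\sN$ is smooth. It vanishes at the places of good reduction outside $S$, by Lang's theorem.

\begin{proposition}\label{p:layers}
Suppose the $s_n$ are bounded, with limit $s$. For $n\gg0$,
$$p^{e_n-e_{n-1}}=\frac{|\Sel(B_n/K)|\cdot|Z_n|}{p^s\cdot|A(L)[p]|\cdot|A^t(L)[p]|}.$$
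\end{proposition}
\begin{proof}
For an abelian variety $Y/K$, let $C(Y)$ be the complex
$$\coh^1(K,Y)(p)\to\bigoplus_v\coh^1(K_v,Y)(p)$$
in degrees $0$ and $1$. By (D3), its cohomology groups are $\Sha(Y/K)$ and $\TSel(Y^t/K)^\vee$. Put $Z=A(K_{n-1})/\sN A(K_n)$. By (D2) and (D4), the sequence \eqref{e:B} gives an exact sequence of complexes
\begin{equation}\label{e:complexes}
0\to[Z\to Z_n]\to C(B_n)\to C(R_n)\to C(R_{n-1})\to0 .
\end{equation}
Let $n\gg0$. Then $\Sha(B_n/K)=\Sel(B_n/K)$ is finite, and Lemma \ref{l:stable} gives
\begin{equation}\label{e:TB}
\TSel(B_n^t/K)=B_n^t(K)(p)=A^t(L)[p].
\end{equation}
On cohomology in degree $1$, the map $C(R_n)\to C(R_{n-1})$ is dual to restriction on $\TSel(A^t/K_{n-1})$, so it is an isomorphism. In degree $0$ it is the norm $\sN:\Sha(A/K_n)\to\Sha(A/K_{n-1})$. Taking Euler characteristics in \eqref{e:complexes}, we obtain for this map
$$\frac{|\ker\sN|}{|\coker\sN|}=\frac{|\Sel(B_n/K)|}{|A^t(L)[p]|}\cdot\frac{|Z_n|}{|Z|}.$$

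Let $r$ be the rank of $A(L)$. By Lemma \ref{l:stable}, the norm on the divisible parts is multiplication by $p$ on $(\Q_p/\Z_p)^{s-r}$. So the left side equals $p^{s-r}p^{e_n-e_{n-1}}$. By the same lemma, $Z=A(L)/pA(L)$ has order $p^r|A(L)[p]|$. The formula follows.
\end{proof}

\subsection{Control lemmas}\label{su:control}
Now assume that $A$ is ordinary. For $v\in S$, let $\Delta_{v,n}$ and $D_v$ be the groups $\Delta_n$ and $D$ of \S\ref{su:twist} for $k=K_v$. For $v\notin S$, put
$$\Delta_{v,n}=\ker\Big(\coh^1(K_v,B_n)(p)\to\prod_{w\mid v}\coh^1(L_w,A)\Big).$$

\begin{lemma}\label{l:unr}
Let $v\notin S$. The group $\Delta_{v,n}$ is killed by the order of the geometric component group of $A$ at $v$. It is isomorphic to $Z_{v,n}$ for $n\gg0$.
\end{lemma}
\begin{proof}
If $v$ splits completely in $L$, then over $K_v$ the variety $B_n$ is a direct factor of $R_j$ for all $j\geq n$, and both groups vanish.

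Otherwise, the same splitting holds over the maximal unramified extension of $K_v$, so $\Delta_{v,n}$ consists of unramified classes. Conversely, every $p$-primary unramified class dies over $L_w$, which is the unramified $\Z_p$-extension of $K_v$. Thus $\Delta_{v,n}=\coh^1_{\rm nr}(B_n)$, where $\coh^1_{\rm nr}(Y)$ is the group of $p$-primary unramified classes. By \cite[I.3.8]{adt}, we have $\coh^1_{\rm nr}(Y)=\coh^1(\F_v,\Pi_Y)(p)$, where $\Pi_Y$ is the component group. Geometrically $\Pi_{B_n}$ is a power of $\Pi_A$, which gives the first claim.

As \eqref{e:B} splits over an unramified extension, it induces an exact sequence of component groups, and hence an exact sequence
$$0\to Z_{v,n}\to\coh^1_{\rm nr}(B_n)\to\coh^1_{\rm nr}(R_n)\to\coh^1_{\rm nr}(R_{n-1})\to0 .$$
The order of $\coh^1_{\rm nr}(R_n)$ is the $p$-part of the product of the Tamagawa numbers of $A/K_n$ above $v$. This is bounded, because $v$ is finitely decomposed and unramified. So the last map is bijective for $n\gg0$.
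\end{proof}

From now on, put $\Delta_n=\bigoplus_v\Delta_{v,n}$. For $n\gg0$ it is a finite group of bounded exponent. Lemma \ref{l:unr} and Propositions \ref{p:norm} and \ref{p:twist}(b) give
\begin{equation}\label{e:ratio}
\frac{|Z_n|}{|\Delta_n|}=\prod_{v\in S}\frac{|A(K_{n-1,v})/\sV A^{(p)}(K_{n-1,v})|}{|D_v/pD_v|}\qquad(n\gg0).
\end{equation}

Let $\So_n$ be the inverse image of $\So(A/L)$ in $\coh^1(K,W_n)$. For $n\gg0$, the element $\Phi_n$ acts as $p$ on the finite group $A(L)(p)$. So \eqref{e:W} gives an exact sequence
\begin{equation}\label{e:control}
0\to A(L)(p)/p\to\So_n\to(X/\Phi_nX)^\vee\to0 .
\end{equation}

\begin{lemma}\label{l:control}
Fix $m\geq2$. For $n\gg0$, the group $\So_n[p^m]$ consists of the classes in $\coh^1(K,W_n)[p^m]$ whose image in $\bigoplus_v\coh^1(K_v,B_n)$ lies in $\Delta_n$. In particular, there is an exact sequence
$$0\to\Sel(B_n/K)[p^m]\to\So_n[p^m]\to\Delta_n .$$
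\end{lemma}
\begin{proof}
The local conditions agree at $v\notin S$ by the definition of $\Delta_{v,n}$, and at $v\in S$ by Proposition \ref{p:twist}(a).
\end{proof}

\subsection{The proof of Theorem B}\label{su:pfb}
By Lemma \ref{l:control} and (D3), the group $\So_n[p^2]$ is finite for large $n$. So $\So_n$ is cofinitely generated over $\Z_p$. By \eqref{e:control} and Nakayama's lemma, $X$ is finitely generated over $\Lambda$.

Suppose $X$ is torsion, and let $X_0$ be its maximal finite submodule. The module $X/X_0$ has a square presentation matrix. For $n\gg0$, its determinant has valuation $\mu(X)(p^n-p^{n-1})+\lambda(X)$ in the discrete valuation ring $\Lambda/\Phi_n$. Hence $\Phi_n$ is injective on $X/X_0$, and
\begin{equation}\label{e:XPhi}
\log|X/\Phi_nX|=\mu(X)(p^n-p^{n-1})+\lambda(X)+\log|X_0/pX_0| .
\end{equation}
Moreover $X/\Phi_nX$ is killed by $p^{\mu(X)+1}|X_0|$. So there is $a\geq1$ such that $p^a$ kills both $\So_n$ and $\Delta_n$ for all $n\gg0$.

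Apply Lemma \ref{l:control} with $m=2a$. The group $\Sel(B_n/K)[p^{2a}]$ is killed by $p^a$. Hence $\Sel(B_n/K)$ itself is killed by $p^a$, and is finite. Therefore the $s_n$ are bounded, and $A(L)$ is finitely generated by Lemma \ref{l:stable}.

Any class in $\coh^1(K,W_n)$ whose local image lies in $\Delta_n$ is now killed by $p^{2a}$, so it lies in $\So_n$. By (D3), we obtain an exact sequence
$$0\to\Sel(B_n/K)\to\So_n\to\Delta_n\to\TSel(B_n^t/K)^\vee .$$
The last map is surjective, by \eqref{e:TB} and Proposition \ref{p:twist}(c) at any place of $S$. Together with \eqref{e:control}, this gives
$$|\Sel(B_n/K)|=\frac{|X/\Phi_nX|\cdot|A(L)[p]|\cdot|A^t(L)[p]|}{|\Delta_n|}.$$
Substituting in Proposition \ref{p:layers}, we find
\begin{equation}\label{e:main}
e_n-e_{n-1}=\log|X/\Phi_nX|+\log\frac{|Z_n|}{|\Delta_n|}-s\qquad(n\gg0).
\end{equation}

Finally, suppose $A$ is semistable at $S$. By \eqref{e:ratio}, \eqref{e:XPhi}, \eqref{e:main} and Lemma \ref{l:V}, there is an integer $\lambda$ such that, for $n\gg0$,
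$$e_n-e_{n-1}=\mu(X)(p^n-p^{n-1})+p^{n-1}\sum_{v\in S}h_v[\F_v:\F_p]+\lambda .$$
Summing over $n$ proves Theorem B.\qed

\subsection{The proof of Theorem C}\label{su:pfc}
Since $e_{n-1}\geq0$, Proposition \ref{p:layers} gives
\begin{equation}\label{e:lower}
e_n\geq\log|\Sel(B_n/K)|+\log|Z_n|-\mathrm O(1).
\end{equation}
Suppose $A$ is not ordinary, and take $v\in S$. Proposition \ref{p:nonord} and Lemma \ref{l:depth} give $\log|Z_{v,n}|\geq p^{n-1}(p^{n-3}/2-C)$. This proves (i).

Suppose $A$ is ordinary and $X$ has positive rank. By \eqref{e:control}, the group $\So_n$ has corank at least $p^n-p^{n-1}$. For fixed $m\geq2$ and $n\gg0$, Lemma \ref{l:control} then gives
$$\log|\Sel(B_n/K)|+\log|\Delta_n|\geq m(p^n-p^{n-1}).$$
By \eqref{e:ratio}, we have $\log|Z_n|\geq\log|\Delta_n|-\mathrm O(1)$. So \eqref{e:lower} gives $\liminf e_n/p^n\geq m(1-1/p)$. As $m$ is arbitrary, (ii) follows.\qed

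\section{Theorem A}\label{s:a}
When $S$ contains all the non-ordinary places, $X/pX$ can be bounded in terms of class groups and units. For a separable algebraic extension $M$ of $K$, let $\cU(M)$ be the group of everywhere unramified characters in $\coh^1(M,\Z/p\Z)$.

\subsection{A criterion for torsion}\label{su:crit}

\begin{lemma}\label{l:crit}
Let $A$ be ordinary of dimension $g$. Suppose that
\begin{enumerate}
\item[(a)] $A$ has ordinary reduction outside $S$, and $A[p]^\et$ and $A^t[p]^\et$ are constant;
\item[(b)] no place of bad reduction splits completely in $L$;
\item[(c)] $\cU(L)$ is finite.
\end{enumerate}
Then $\So(A/L)[p]$ is finite. Equivalently, $X$ is torsion and $\mu(X)=0$.
\end{lemma}
\begin{proof}
By (a), there is an exact sequence $0\to\mu_p^g\to A[p]\to(\Z/p\Z)^g\to0$ over $K$. Let $\Sigma$ consist of $S$ and the places of bad reduction. By (b), only finitely many places of $L$ lie above $\Sigma$. Let $Y$ be the inverse image of $\So(A/L)$ in $\coh^1(L,A[p])$. It maps onto $\So(A/L)[p]$, so it is enough to prove that $Y$ is finite.

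For $x\in Y$, let $\bar x$ be its image in $\coh^1(L,\Z/p\Z)^g$. If $w\mid S$, the localization $\bar x_w$ lies in the finite group $W^\et(L_w)/p$. If $w\nmid S$, it lies in $A(L_w)/\sV A^{(p)}(L_w)$. This group is finite: apply Lemma \ref{l:V}, with $h=0$, to the layers of the unramified extension $L_w$, over which the Tamagawa numbers are bounded. If $w\nmid\Sigma$, then $\bar x_w$ is unramified, because $\sV$ is finite \'etale on the abelian scheme. Hence $\bar x$ is everywhere unramified for $x$ in a subgroup of finite index. By (c), the subgroup $Y_0=\{x\in Y:\bar x=0\}$ has finite index.

A class $x\in Y_0$ is the image of some $y\in(L^\times/L^{\times p})^g$. Let $w\nmid\Sigma$, and let $\cO$ be the strict henselization of the valuation ring of $L_w$. At $w$, the class $x$ is a Kummer class, so it comes from $\coh^1(\cO,\cA[p])$. Over $\cO$, the group $\cA[p]$ is again an extension of $(\Z/p\Z)^g$ by $\mu_p^g$, and $\coh^1(\cO,\Z/p\Z)=0$. Comparing the cohomology sequences over $\cO$ and over its fraction field, we see that $y$ comes from $\coh^1(\cO,\mu_p^g)$. Thus the components of $y$ have valuation divisible by $p$ at all $w\nmid\Sigma$.

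Let $\cO_n$ be the ring of $\Sigma$-integers of $K_n$. The classes in $K_n^\times/K_n^{\times p}$ with this property form a group of order $|\cO_n^\times/\cO_n^{\times p}|\cdot|\Pic(\cO_n)[p]|$. The first factor is bounded, since the number of places above $\Sigma$ is bounded. By class field theory, the second is at most $|\cU(K_n)|\leq p\,|\cU(L)|$. So there are only finitely many $y$, and $Y_0$ is finite.
\end{proof}

The next lemma is proved by the method of Greenberg \cite{gr73}.

\begin{lemma}\label{l:generic}
The group $\cU(L')$ is finite for all but finitely many $\Z_p$-extensions $L'/K$ contained in $M=LK^c$.
\end{lemma}
\begin{proof}
We have $\Gal(M/K)\simeq\Z_p^2$. The group $\cU(K^c)$ is finite, since it embeds in the first \'etale cohomology group, with coefficients $\Z/p\Z$, of a complete curve over $\bar\F_p$.

A character in $\cU(M)^{\Gal(M/K^c)}$ extends to $K^c$, because $\coh^2(\Z_p,\Z/p\Z)=0$. The extension is unramified outside $S$. At each of the finitely many places of $K^c$ above $S$, its restriction to inertia factors through a subgroup of $\Gal(M/K^c)\simeq\Z_p$, so there are at most $p$ possibilities for it. Hence $\cU(M)^{\Gal(M/K^c)}$ is finite.

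It follows that $U=\cU(M)^\vee$ is finitely generated over $\F_p[[\Gal(M/K)]]\simeq\F_p[[T_1,T_2]]$, and is killed by some $f\neq0$. For each $L'$, let $\gamma'$ generate $\Gal(M/L')$. The elements $\gamma'-1$ generate distinct prime ideals, so only finitely many of them divide $f$. For the remaining $L'$, the module $U/(\gamma'-1)U$ is finite, and so is its dual $\cU(M)^{\Gal(M/L')}$. The restriction map from $\cU(L')$ to this group has kernel of order at most $p$.
\end{proof}

\subsection{The proof}\label{su:pfa}
Choose a finite Galois extension $K'/K$ over which $A$ is semistable and $A[p]^\et$ and $A^t[p]^\et$ are constant. Let $L'\neq K^c$ be a $\Z_p$-extension of $K$ in $LK^c$. Then $K'L'/K'$ is a $\Z_p$-extension ramified exactly above $S$, and distinct $L'$ give distinct fields $K'L'$.

Hypothesis (a) of Lemma \ref{l:crit} holds for $K'L'/K'$. Every place has non-trivial decomposition group in $LK^c/K$, so it splits completely in at most one $L'$. Thus (b) fails for only finitely many $L'$. By Lemma \ref{l:generic}, applied over $K'$, the same is true of (c).

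For all other $L'$, the group $\So(A/K'L')[p]$ is finite. The kernel of the restriction $\So(A/L')\to\So(A/K'L')$ lies in $\coh^1(\Gal(K'L'/L'),A(K'L')(p))$, which is finite. So the module $X$ attached to $L'$ is torsion with $\mu(X)=0$, and Theorem B applies.

It remains to compute $\mu$. Over $K'$, the Hasse invariant is a non-zero section of $\omega^{p-1}$ that vanishes only above $S$. Since $A$ is already semistable at $S$, taking degrees gives
$$(p-1)\deg(\omega)=[K':K]\sum_{v\in S}h_v[\F_v:\F_p].$$
Hence $\mu=\hgt(A)$.\qed

\section{Examples}\label{s:ex}

\subsection{A fractional $\mu$}
Let $K=\F_{13}(t)$, and let $A$ be the elliptic curve
$$y^2+xy=x^3-\frac{36}{t-1728}\,x-\frac1{t-1728}.$$
It has $j$-invariant $t$, so $\hgt(A)=1/12$. The only supersingular $j$-invariant in characteristic $13$ is $5$, and $A$ has good reduction at $t=5$. By class field theory, there are $\Z_{13}$-extensions $L/K$ ramified exactly at this place. For any such $L$, and all but finitely many $\Z_{13}$-extensions in $LK^c$, Theorem A gives
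$$e_n=\frac{13^n}{12}+\lambda n+\nu\qquad(n\gg0).$$

\subsection{The case $p=2$}
Let $K=\F_2(t)$, and let $A$ be the curve $y^2+txy+y=x^3$, which also appears in \cite[\S5.1]{ttt23}. It has multiplicative reduction at $t+1$, $t^2+t+1$ and $\infty$, and good reduction elsewhere. Its Hasse invariant is $t$.

Let $L/K$ be \emph{any} $\Z_2$-extension that is ramified exactly at $t=0$ and in which none of the three bad places splits completely. By the Deuring--Shafarevich formula, each $K_n$ has $2$-rank zero. Every element of $\cU(L)$ comes from some $\cU(K_n)$, so $|\cU(L)|\leq2$. By Lemma \ref{l:crit} and Theorem B, the group $A(L)$ is finitely generated and
$$e_n=2^n+\lambda n+\nu\qquad(n\gg0).$$

\subsection{A tower along which the formula fails}
Let $p$ be odd, and let $A/K$ be a non-isotrivial elliptic curve. Enlarge $K$ so that $A$ has good or split multiplicative reduction everywhere and $A[p]^\et$ is constant. Let $L$ be the splitting field of $W^\et$, that is, the Igusa tower. By Igusa's theorem \cite{igu}, $L/K$ is a $\Z_p$-extension ramified exactly at the supersingular places. Over $L$ we have $W^0\simeq\mu_{p^\infty}$.

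There is at least one multiplicative place, and each such place splits completely in $L$. So the group $U_n$ of elements of $K_n^\times$ that are units away from these places has rank at least $p^n-1$. Since $L/K_n$ is separable, $U_n\otimes\Q_p/\Z_p$ embeds in $\coh^1(L,W^0)$. The map to $\coh^1(L,W)$ has kernel of corank at most one.

The image lies in $\So(A/L)$. This holds at $S$ by definition, and at the multiplicative places by Tate's uniformization. At the remaining places the classes extend over the valuation ring, so they are Kummer classes by Lang's theorem. Thus $\So(A/L)$ has infinite $\Z_p$-corank, and $X$ is not torsion. By Theorem C, either the $s_n$ are unbounded or $e_n/p^n\to\infty$. In both cases Iwasawa's formula fails along $L$. In particular, the exceptional towers in Theorem A do occur.

\begin{thebibliography}{LLSTT21}
\bibitem[BL09]{bl} A. Bandini and I. Longhi, \emph{Control theorems for elliptic curves over function fields}, Int. J. Number Theory \textbf{5} (2009), 229--256.
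\bibitem[BLR90]{blr} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models}, Springer, 1990.
\bibitem[\v Ce17]{ces} K. \v Cesnavi\v cius, \emph{$p$-Selmer growth in extensions of degree $p$}, J. London Math. Soc. \textbf{95} (2017), 833--852.
\bibitem[CG96]{cg} J. Coates and R. Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. \textbf{124} (1996), 129--174.
\bibitem[GT07]{gt07} C. D. Gonz\'alez-Avil\'es and K.-S. Tan, \emph{A generalization of the Cassels--Tate dual exact sequence}, Math. Res. Lett. \textbf{14} (2007), 295--302.
\bibitem[Gr73]{gr73} R. Greenberg, \emph{The Iwasawa invariants of $\Gamma$-extensions of a fixed number field}, Amer. J. Math. \textbf{95} (1973), 204--214.
\bibitem[Gr89]{gr89} R. Greenberg, \emph{Iwasawa theory for $p$-adic representations}, Adv. Stud. Pure Math. \textbf{17} (1989), 97--137.
\bibitem[Gr99]{gr99} R. Greenberg, \emph{Iwasawa theory for elliptic curves}, Lecture Notes in Math. \textbf{1716}, Springer, 1999, 51--144.
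\bibitem[SGA7]{sga7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 I), Lecture Notes in Math. \textbf{288}, Springer, 1972.
\bibitem[Ig68]{igu} J. Igusa, \emph{On the algebraic theory of elliptic modular functions}, J. Math. Soc. Japan \textbf{20} (1968), 96--106.
\bibitem[KT03]{kt} K. Kato and F. Trihan, \emph{On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$}, Invent. Math. \textbf{153} (2003), 537--592.
\bibitem[Ko03]{kob} S. Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003), 1--36.
\bibitem[Ku02]{kur} M. Kurihara, \emph{On the Tate Shafarevich groups over cyclotomic fields of an elliptic curve with supersingular reduction I}, Invent. Math. \textbf{149} (2002), 195--224.
\bibitem[LLSTT21]{llstt} K.-F. Lai, I. Longhi, T. Suzuki, K.-S. Tan and F. Trihan, \emph{On the $\mu$-invariants of abelian varieties over function fields of positive characteristic}, Algebra Number Theory \textbf{15} (2021), 863--907.
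\bibitem[Ma72]{maz} B. Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972), 183--266.
\bibitem[MRS07]{mrs} B. Mazur, K. Rubin and A. Silverberg, \emph{Twisting commutative algebraic groups}, J. Algebra \textbf{314} (2007), 419--438.
\bibitem[Mi70]{mil70} J. S. Milne, \emph{Elements of order $p$ in the Tate--\v Safarevi\v c group}, Bull. London Math. Soc. \textbf{2} (1970), 293--296.
\bibitem[Mi86]{adt} J. S. Milne, \emph{Arithmetic Duality Theorems}, Academic Press, 1986.
\bibitem[OT09]{ot} T. Ochiai and F. Trihan, \emph{On the Selmer groups of abelian varieties over function fields of characteristic $p>0$}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 23--43.
\bibitem[PR03]{pr} B. Perrin-Riou, \emph{Arithm\'etique des courbes elliptiques \`a r\'eduction supersinguli\`ere en $p$}, Experiment. Math. \textbf{12} (2003), 155--186.
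\bibitem[Sp13]{spr} F. Sprung, \emph{The \v Safarevi\v c--Tate group in cyclotomic $\Z_p$-extensions at supersingular primes}, J. Reine Angew. Math. \textbf{681} (2013), 199--218.
\bibitem[Ta10]{tan10} K.-S. Tan, \emph{A generalized Mazur's theorem and its applications}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4433--4450.
\bibitem[Ta14]{tan14} K.-S. Tan, \emph{Selmer groups over $\Z_p^d$-extensions}, Math. Ann. \textbf{359} (2014), 1025--1075.
\bibitem[TTT23]{ttt23} K.-S. Tan, F. Trihan and K.-W. Tsoi, \emph{The $\mu$-invariant change for abelian varieties over finite $p$-extensions of global fields}, arXiv:2301.09073.
\bibitem[TTT26]{ttt26} K.-S. Tan, F. Trihan and K.-W. Tsoi, \emph{Iwasawa Main Conjecture for ordinary semistable elliptic curves over global function fields}, arXiv:2603.11615.
\bibitem[Ul91]{ulm} D. Ulmer, \emph{$p$-descent in characteristic $p$}, Duke Math. J. \textbf{62} (1991), 237--265.
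\bibitem[Vo90]{vol} J. F. Voloch, \emph{Explicit $p$-descent for elliptic curves in characteristic $p$}, Compositio Math. \textbf{74} (1990), 247--258.
\end{thebibliography}

\end{document}
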